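\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fl}{{\mathfrak l}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fsl}{{\mathfrak{sl}}}
\newcommand{\fso}{{\mathfrak{so}}}
\newcommand{\fsp}{{\mathfrak{sp}}}
\newcommand{\gl}{{\mathfrak{gl}}}
\newcommand{\psl}{{\mathfrak{psl}}}
\newcommand{\psq}{{\mathfrak{psq}}}
\newcommand{\spe}{{\mathfrak{spe}}}
\newcommand{\osp}{{\mathfrak{osp}}}
\newcommand{\ev}{{\bar 0}}
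\newcommand{\od}{{\bar 1}}
\newcommand{\ot}{\otimes}
\newcommand{\lra}{\longrightarrow}
\newcommand{\eps}{\varepsilon}
\newcommand{\U}{{\rm U}}
\newcommand{\Vol}{{\rm Vol}}
\newcommand{\vol}{{\rm vol}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Deformations of simple Lie superalgebras]{Deformations of simple Lie superalgebras and the Bernstein--Leites--Duflo conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all deformations, with even and odd parameters, of the finite dimensional simple complex Lie superalgebras. Bernstein, Leites and Duflo conjectured in 1976 that only Lie superalgebras of divergence free vector fields admit deformations with an odd parameter, and a proof was published in 2023. We show that the conjecture is false: the Cayley--Hamilton identity for $3\times 3$ matrices produces two independent odd deformations of $\mathfrak{psl}(3|3)$. We prove that there is no other counterexample, and give an explicit miniversal deformation of every simple Lie superalgebra. That of $\mathfrak{psl}(3|3)$ has base $\Lambda(\tau_+,\tau_-)/(\tau_+\tau_-)$, and it is the only one which is obstructed.
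\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sect:intro}

A simple complex Lie algebra cannot be deformed, by Whitehead's lemma. It has been known since Kac's classification \cite{K} that simple Lie superalgebras behave differently. His list contains the continuous family $D(2,1;\alpha)$, and it contains a deformation $\widetilde S(n)$ of the Lie superalgebra $S(n)$ of divergence free vector fields in $n$ odd variables, for $n$ even.

The definition of $\widetilde S(n)$ also makes sense for odd $n$, provided that the deformation parameter is odd. This was observed in 1976 by Bernstein and Leites, and independently by Duflo. They conjectured that no finite dimensional simple complex Lie superalgebra other than these divergence free ones has a deformation with an odd parameter. The history is recounted by Leites in \cite{L}, where a proof of the conjecture is presented.

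In this paper we disprove the conjecture, and establish the classification which replaces it. The two parts of the work are as follows.

\subsection{Odd deformations of $\psl(3|3)$}
An odd element of $\psl(3|3)$ is a pair of $3\times3$ matrices $x=\left(\begin{smallmatrix}0&B\\ C&0\end{smallmatrix}\right)$. Let $B^\#$ be the adjugate of $B$, which is a quadratic function of $B$, and let $\tau$ be an odd parameter. Keep all brackets involving an even element, and change the bracket of odd elements to
\[
[x,x]_\tau=[x,x]+2\tau\begin{pmatrix}0&0\\ B^\#&0\end{pmatrix}.
\]
The Jacobi identity holds because $BB^\#=B^\#B=\det(B)1$, and the identity matrix is zero in $\psl(3|3)$. We show in Section \ref{sect:psl33} that this deformation is not trivial. Exchanging $B$ and $C$ gives a second one. The two can be performed simultaneously exactly when the product of their parameters vanishes.

\subsection{Classification of deformations}
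In Sections \ref{sect:classical} and \ref{sect:cartan} we compute both the even and the odd part of $H^2(\fg,\fg)$ for every finite dimensional simple Lie superalgebra $\fg$. This space is non-zero precisely for
\[
\psl(3|3),\qquad S(n)\ \ (n\ge3),\qquad H(n)\ \ (n\ge5),\qquad D(2,1;\alpha).
\]
For each of these we write down one family from which all deformations are obtained by specialising the parameters. The result is Theorem \ref{thm:main}. It shows in particular that $\psl(3|3)$ is the only counterexample to the conjecture.

The Casimir element deals with the algebras whose Killing form is non-degenerate. The other cases are reduced to short lists of tensors invariant under a classical group. No machine computation is needed.

\subsection{Related work}
Theorem \ref{thm:counter} contradicts the proof of the conjecture in \cite{L}. For this reason we take no rigidity statement from that paper, and treat every simple Lie superalgebra afresh. The deformations of $D(2,1;\alpha)$, $S(n)$ and $H(n)$ are all well known. So are our general tools: the Casimir element, the Hochschild--Serre spectral sequence, which is also used in \cite{L}, and Shapiro's lemma. See \cite{HS, Fu, SZ}. Grozman and Leites \cite{GL} computed adjoint cohomology in a number of small cases, and record that $H^2$ vanishes for $\psl(2|2)$.

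The invariants $\det B$ and $\det C$ appear among the generators of the relative cohomology ring of $\psl(n|n)$ in \cite[\S8.11]{BKN}. The cohomology of $\psl(n|n)$ with trivial and with adjoint coefficients is the subject of a recent preprint of Ferreira \cite{Fe}, where the corresponding classes of degree three for $\psl(3|3)$ are discussed in connection with Lie $2$-superalgebras. Our two cocycles are obtained from these classes by raising an index, and we claim no priority for the dimension of the single space $H^2(\psl(3|3),\psl(3|3))$. The contributions of this paper are the refutation of the conjecture, the determination of the obstruction and of the miniversal base, and the proof that there is no further exception.

\section{Deformations and cohomology}\label{sect:general}

We work over $\C$. Lie superalgebras and their modules are finite dimensional. We write $C^k(\fg,M)$ for the space of super skew symmetric $k$-cochains of both parities, and $H^k(\fg,M)=H^k(\fg,M)_\ev\oplus H^k(\fg,M)_\od$ for its cohomology \cite{Fu, SZ}.

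\subsection{Even and odd parameters}

\begin{definition}
Let $R$ be a finite dimensional local supercommutative algebra with maximal ideal $\fm_R$. A {\em deformation} of $\fg$ over $R$ is a structure of Lie superalgebra over $R$ on $R\ot\fg$ which reduces to that of $\fg$ modulo $\fm_R$. Two deformations are {\em equivalent} if they are related by an even $R$-linear isomorphism which reduces to the identity of $\fg$.
\end{definition}

Let $\mu$ be the bracket of $\fg$, and let $\nu$ be any even super skew symmetric $R$-bilinear bracket on $R\ot\fg$ reducing to $\mu$. Its Jacobiator $J(\nu)\in R\ot C^3(\fg,\fg)$ is the signed cyclic sum of $\nu(\nu(x,y),z)$. Suppose that $e\in\fm_R$ is homogeneous with $e\fm_R=0$, and that $b\in C^2(\fg,\fg)$ and $\varphi\in C^1(\fg,\fg)$ have the parity of $e$. Then
\begin{equation}\label{eq:linearise}
J(\nu+eb)=J(\nu)\pm e\,db,
\end{equation}
and transport by $1+e\varphi$ replaces $\nu$ by $\nu\pm e\,d\varphi$. The signs depend on conventions and will not matter. Thus $H^2(\fg,\fg)_\ev$ classifies deformations over $\C[t]/(t^2)$, and $H^2(\fg,\fg)_\od$ classifies deformations over the Grassmann algebra $\Lambda(\tau)$ on one odd generator.

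We need the following form of the usual versality criterion.

\begin{lemma}\label{lem:versal}
Let $c_1,\dots,c_r$ be homogeneous cocycles whose classes form a basis of $H^2(\fg,\fg)$. Let $F$ be the supercommutative algebra of formal power series in $t_1,\dots,t_r$, where $t_i$ has the parity of $c_i$, and let
\[
\mu(t)=\mu+\sum_i t_ic_i+(\text{terms of higher order})
\]
be an even super skew symmetric bracket on $F\ot\fg$. Assume that $J(\mu(t))=f(t)\,o$, where either $f=0$, or $f\in\fm_F^2$ and $o\in C^3(\fg,\fg)$ is not a coboundary. Then every deformation of $\fg$ over any $R$ is equivalent to $\mu(a)$ for some $a_i\in\fm_R$, of the parity of $t_i$, satisfying $f(a)=0$.
\end{lemma}

\begin{proof}
Use induction on $\dim R$, the case $R=\C$ being trivial. Choose a non-zero homogeneous $e\in\fm_R$ with $e\fm_R=0$. Apply the inductive hypothesis over $R/\C e$, and lift both the parameters and the equivalence to $R$. We may then assume that the given bracket is $\mu(a)+eb$, where $b$ has the parity of $e$ and $f(a)=\lambda e$ with $\lambda\in\C$.

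By \eqref{eq:linearise}, the Jacobi identity gives $\lambda o\pm db=0$. Hence $\lambda=0$ and $db=0$. Write $b=\sum\lambda_ic_i+d\varphi$, using only cochains of the parity of $e$. The term $d\varphi$ is removed by an equivalence. Replacing $a_i$ by $a_i+\lambda_ie$ adds $e\sum\lambda_ic_i$ to $\mu(a)$ and leaves $f(a)$ unchanged, since $e\fm_R=0$.
\end{proof}

In the situation of the lemma we call $\mu(t)$ a {\em miniversal deformation} of $\fg$, with {\em base} $F/(f)$. We say that $\fg$ is {\em obstructed} if $f\neq0$. If $H^2(\fg,\fg)=0$, the lemma shows that all deformations are trivial, and $\fg$ is called {\em rigid}.

\subsection{Invariant cochains}
For a subalgebra $\fl\subseteq\fg_\ev$, let $C^k(\fg,\fl;M)$ consist of the $\fl$-invariant cochains which vanish when an argument lies in $\fl$. These are the {\em relative} cochains, and their cohomology is denoted by $H^k(\fg,\fl;M)$.

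\begin{lemma}\label{lem:HS}
If $\fl$ is semisimple, the natural map $H^k(\fg,\fl;M)\to H^k(\fg,M)$ is bijective for $k\le2$ and injective for $k=3$.
\end{lemma}

\begin{proof}
The Hochschild--Serre spectral sequence \cite{HS, Fu} has
\[
E_1^{p,q}=H^q\big(\fl,\Hom(\wedge^p(\fg/\fl),M)\big)\ \Longrightarrow\ H^{p+q}(\fg,M),
\]
where $\wedge$ denotes the super exterior power. The row $q=0$ is the relative complex, and the rows $q=1,2$ vanish by Whitehead's lemmas. Hence $E_\infty^{k,0}=E_2^{k,0}$ for $k\le3$, and for $k\le2$ there is no other term of total degree $k$.
\end{proof}

Suppose that $\fg_\ev$ is itself semisimple, and let $G_0$ be the corresponding simply connected group. A cochain relative to $\fg_\ev$ is a symmetric multilinear map on $\fg_\od$. We identify it with the homogeneous $G_0$-equivariant polynomial map
\[
\fg_\od\lra M,\qquad x\mapsto c(x):=c(x,\dots,x).
\]
The terms of $dc$ containing the bracket of two arguments vanish, as that bracket lies in $\fg_\ev$. Thus $d=0$ for $M=\C$. For $M=\fg$ we have
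\begin{equation}\label{eq:d}
(dc)(x)=[c(x),x],
\end{equation}
up to a non-zero scalar depending only on the degree and parity of $c$. An even relative $2$-cochain is a quadratic map $\fg_\od\to\fg_\ev$, and an odd one is a quadratic map $\fg_\od\to\fg_\od$.

\subsection{The Casimir element}

\begin{lemma}\label{lem:Casimir}
If the Killing form $\kappa$ of $\fg$ is non-degenerate, then $H^k(\fg,\fg)=0$ for all $k$.
\end{lemma}

\begin{proof}
Let $z\in\U(\fg)$ be the quadratic Casimir element of $\kappa$. Invariance of $\kappa$ gives $\kappa(z\cdot x,y)=\str(\ad x\,\ad y)=\kappa(x,y)$, so $z$ acts as the identity on $\fg$. It acts as zero on the trivial module. Being central, $z$ induces the same endomorphism of $H^k(\fg,\fg)=\Ext^k_{\U(\fg)}(\C,\fg)$ through either argument.
\end{proof}

\section{The Lie superalgebra $\psl(3|3)$}\label{sect:psl33}

We first fix notation for $\psl(n|n)=\fsl(n|n)/\C1$. Its even part is $\fsl_n\oplus\fsl_n$, and we write $(B,C)$ for the odd element $\left(\begin{smallmatrix}0&B\\ C&0\end{smallmatrix}\right)$. Let $X_0$ denote the traceless part of a matrix $X$. For $x=(B,C)$ and $P\oplus Q\in\fsl_n\oplus\fsl_n$,
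\begin{equation}\label{eq:psl}
[x,x]=2(BC)_0\oplus2(CB)_0,\qquad [P\oplus Q,x]=(PB-BQ,\ QC-CP).
\end{equation}
An element $(g,h)\in G_0={\rm SL}_n\times{\rm SL}_n$ sends $(B,C)$ to $(gBh^{-1},hCg^{-1})$.

For the rest of this section $\fg=\psl(3|3)$.

\subsection{The adjugate cocycles}
The adjugate of a $3\times3$ matrix is
\[
X^\#=X^2-\tr(X)X+\tfrac12\big(\tr(X)^2-\tr(X^2)\big)1,
\]
and the Cayley--Hamilton identity reads
\begin{equation}\label{eq:CH}
XX^\#=X^\#X=\det(X)1.
\end{equation}
Put $X\times Y=(X+Y)^\#-X^\#-Y^\#$. This product is bilinear and symmetric, with $X\times X=2X^\#$ and $1\times Y=\tr(Y)1-Y$.

\begin{definition}
The odd cochains $c_\pm\in C^2(\fg,\fg)$ vanish when an argument is even, and on $x=(B,C)$ and $x'=(B',C')$ they take the values
\[
c_+(x,x')=(0,\ B\times B'),\qquad c_-(x,x')=(C\times C',\ 0).
\]
\end{definition}

Since $(gXh^{-1})^\#=hX^\#g^{-1}$ for $g,h\in{\rm SL}_3$, both are $G_0$-invariant. Hence they are cochains relative to $\fg_\ev$. For odd indeterminates $\tau_\pm$, define a bracket on $\Lambda(\tau_+,\tau_-)\ot\fg$ by
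\begin{equation}\label{eq:family}
[x,y]_\tau=[x,y]+\tau_+c_+(x,y)+\tau_-c_-(x,y),\qquad x,y\in\fg.
\end{equation}

\begin{lemma}\label{lem:Jacobi}
The Jacobiator of \eqref{eq:family} is a non-zero scalar multiple of $\tau_+\tau_-\,o$, where $o$ is the even relative $3$-cochain
\[
o(B,C)=2\,(B^\#\times C,\ -C^\#\times B).
\]
In particular $c_+$ and $c_-$ are cocycles.
\end{lemma}

\begin{proof}
The Jacobi identity with an even argument says that $\fg_\ev$ acts by derivations of \eqref{eq:family}. This holds because $c_\pm$ are invariant. On odd arguments the Jacobiator is symmetric, so it is determined by the values $[[x,x]_\tau,x]_\tau$ for $x=(B,C)$. Using $[[x,x],x]=0$ and $\tau_\pm^2=0$, we find
\begin{align*}
[[x,x]_\tau,x]_\tau={}&\tau_+[c_+(x,x),x]+\tau_-[c_-(x,x),x]\\
&+\tau_+\tau_-\big(c_-(c_+(x,x),x)-c_+(c_-(x,x),x)\big).
\end{align*}
Here $c_+(x,x)=(0,2B^\#)$ and $c_-(x,x)=(2C^\#,0)$, so the second line equals $\tau_+\tau_-\,o(x)$. By \eqref{eq:CH}, the following holds in $\fsl(3|3)$:
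\begin{equation}\label{eq:det}
[(0,B^\#),(B,C)]=\begin{pmatrix}BB^\#&0\\0&B^\#B\end{pmatrix}=\det(B)1.
\end{equation}
Similarly $[(C^\#,0),(B,C)]=\det(C)1$. Both are zero in $\fg$.
\end{proof}

\begin{theorem}\label{thm:counter}
The classes of $c_+$ and $c_-$ in $H^2(\fg,\fg)_\od$ are linearly independent. Thus $\mu+\tau(ac_++bc_-)$ is a non-trivial deformation of $\psl(3|3)$ with odd parameter $\tau$ for every $(a,b)\neq(0,0)$, and the Bernstein--Leites--Duflo conjecture is false.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:HS} it is enough to prove independence in relative cohomology. The space of odd relative $1$-cochains is $\Hom_{G_0}(\fg_\od,\fg_\ev)$. It is zero, because the simple summands of $\fg_\od$ have dimension $9$ and those of $\fg_\ev$ have dimension $8$. So there are no non-zero odd relative $2$-coboundaries, while $c_+$ and $c_-$ are visibly independent.

Finally, $\fg$ has dimension $34$, whereas $S(n)$ and $\widetilde S(n)$ have the odd dimension $(n-1)2^n+1$. Hence $\fg$ is not isomorphic to one of the divergence free algebras.
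\end{proof}

\subsection{The obstruction}

\begin{lemma}\label{lem:obstruction}
The cochain $o$ is not a coboundary in $C^3(\fg,\fg)$.
\end{lemma}

\begin{proof}
Otherwise the injectivity statement of Lemma \ref{lem:HS} gives $o=db$ for an equivariant quadratic map $b:\fg_\od\to\fg_\ev$. The element $x_0=(1,1)$ is fixed by the diagonal subgroup ${\rm SL}_3\subset G_0$, which fixes no non-zero vector of $\fg_\ev$. So $b(x_0)=0$, and $(db)(x_0)=0$ by \eqref{eq:d}. But $o(x_0)=4\,(1,-1)\neq0$.
\end{proof}

\begin{remark}
Let $h$ be the outer derivation of $\fg$ which is zero on $\fg_\ev$ and sends $(B,C)$ to $(B,-C)$. We have $B^\#\times C=\tr(BC)B-BCB$. Indeed this holds for $B=1$, and the general case follows by equivariance, homogeneity and continuity. With $b(x)=(BC)_0\oplus(-CB)_0$, formula \eqref{eq:psl} now gives
\[
o(x)+[b(x),x]=\tfrac43\tr(BC)\,h(x).
\]
The quadratic form $\tr(BC)$ represents the central extension $\fsl(3|3)$ of $\fg$. So the obstruction is a non-zero multiple of the product of that extension class with the class of $h$ in $H^1(\fg,\fg)$.
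\end{remark}

\subsection{Properties of the deformation}
The algebra $\fg$ inherits from $\gl(3|3)$ an invariant form, a central extension and an outer derivation. Only the first survives the deformation.

\begin{proposition}\label{prop:properties}
Let $c=ac_++bc_-$ with $(a,b)\ne(0,0)$.
\begin{enumerate}
\item The form $\langle x,y\rangle=\str(xy)$ is invariant for the bracket $\mu+\tau c$.
\item The class of $c$ is not in the image of $H^2(\fg,\fsl(3|3))\to H^2(\fg,\fg)$.
\item No derivation of $\mu+\tau c$ over $\Lambda(\tau)$ reduces to $h$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The form is skew symmetric on $\fg_\od$, and $\tau$ anticommutes with odd elements. Invariance therefore amounts to $\langle c(x,y),z\rangle=\langle c(y,z),x\rangle$ for odd $x,y,z$. This holds because $\tr((X\times Y)Z)$ is the full polarisation of the determinant.

(2) By \eqref{eq:det}, the connecting homomorphism to $H^3(\fg,\C)$ sends the class of $c$ to a non-zero multiple of the class of $a\det B+b\det C$. The relative complex with trivial coefficients has zero differential, so this class is non-zero by Lemma \ref{lem:HS}.

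(3) Such a derivation can exist only if $h\cdot c$ is a coboundary. But $h\cdot c=-3ac_++3bc_-$, and Theorem \ref{thm:counter} applies.
\end{proof}

\section{Classical Lie superalgebras}\label{sect:classical}

By \cite{K}, a simple Lie superalgebra with non-zero odd part is isomorphic to one of the classical algebras
\begin{gather*}
\fsl(m|n)\ (m>n\ge1),\qquad \psl(n|n)\ (n\ge2),\qquad \osp(m|2n)\ (m,n\ge1),\\
D(2,1;\alpha),\qquad F(4),\qquad G(3),\qquad \psq(n)\ (n\ge3),\qquad \spe(n)\ (n\ge3),
\end{gather*}
or to one of the algebras of Cartan type
\[
W(n)\ (n\ge3),\qquad S(n)\ (n\ge3),\qquad \widetilde S(n)\ (n\ge4\text{ even}),\qquad H(n)\ (n\ge5).
\]
We have $\osp(4|2)\cong D(2,1;1)$ and $\spe(3)\cong S(3)$. The Killing form is non-degenerate for the simple Lie algebras, for $\fsl(m|n)$ with $m\ne n$, for $\osp(m|2n)$ with $m\ne2n+2$, and for $F(4)$ and $G(3)$. Lemma \ref{lem:Casimir} applies to all of these.

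Each remaining classical algebra has semisimple even part. By Lemma \ref{lem:HS} we may therefore compute with cochains relative to $\fg_\ev$, and we do so throughout this section.

\subsection{A criterion for the even part}
Put $q(x)=[x,x]$ for $x\in\fg_\od$. By \eqref{eq:d}, $q$ is a multiple of the coboundary of the identity map of $\fg_\od$. Let $q_i$ be the components of $q$ in the simple ideals of $\fg_\ev$. They are non-zero, since simplicity implies $[\fg_\od,\fg_\od]=\fg_\ev$.

\begin{lemma}\label{lem:even}
Assume that each simple ideal of $\fg_\ev$ occurs exactly once in the $G_0$-module $S^2\fg_\od$. Assume also that either $\fg_\ev$ is simple, or it has two simple ideals and $[q_1(x),x]\ne0$ for some $x$. Then $H^2(\fg,\fg)_\ev=0$.
\end{lemma}

\begin{proof}
The $q_i$ form a basis of the even $2$-cochains. In the second case $q_1$ is not a cocycle. So in both cases the even cocycles are the multiples of the coboundary $q$.
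\end{proof}

\subsection{The series $\psl(n|n)$}

\begin{proposition}\label{prop:psl}
Let $\fg=\psl(n|n)$ with $n\ge2$. If $n\ne3$, then $H^2(\fg,\fg)=0$. If $n=3$, the classes of $c_+$ and $c_-$ form a basis of $H^2(\fg,\fg)$.
\end{proposition}

\begin{proof}
Write $G_0={\rm SL}(V)\times{\rm SL}(V')$, so that $B\in V\ot V'^*$ and $C\in V^*\ot V'$. A primitive $n$-th root of unity $\zeta\in{\rm SL}(V)$ multiplies $B$ by $\zeta$ and $C$ by $\zeta^{-1}$, and fixes $\fg_\ev$. It acts on the components of $S^2\fg_\od$ of bidegrees $(2,0)$, $(1,1)$ and $(0,2)$ in $(B,C)$ by $\zeta^2$, $1$ and $\zeta^{-2}$.

A non-zero odd $2$-cochain can thus exist only if one of $2,0,-2$ is congruent to $\pm1$ modulo $n$, that is, if $n=3$. In that case it is the sum of a map $S^2(V\ot V'^*)\to V^*\ot V'$ and a map of the dual kind. Now
\[
S^2(V\ot V'^*)=(S^2V\ot S^2V'^*)\oplus(\Lambda^2V\ot\Lambda^2V'^*)
\]
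contains $V^*\ot V'$ exactly once. So $c_\pm$ span the odd $2$-cochains, and Theorem \ref{thm:counter} completes the computation of the odd part.

For the even part we use Lemma \ref{lem:even}. If $n\ge3$, only the component $V\ot V^*\ot V'\ot V'^*$ of bidegree $(1,1)$ is fixed by $\zeta$, and it contains each of $\fsl(V)$ and $\fsl(V')$ once. If $n=2$, then $\fg_\od\cong\C^2\ot V\ot V'$, with $G_0$ acting trivially on $\C^2$, and
\[
S^2\fg_\od\cong(S^2V\ot S^2V'\oplus\C)^{\oplus3}\oplus S^2V\oplus S^2V'.
\]
Again both multiplicities are one. Finally, the first entry of $[q_1(x),x]$ is $2(BC)_0B$, which is non-zero when $B=1$ and $C$ is not scalar.
\end{proof}

\subsection{The series $\osp(2n+2|2n)$ and $D(2,1;\alpha)$}

\begin{proposition}\label{prop:osp}
If $\fg=\osp(2n+2|2n)$ with $n\ge2$, then $H^2(\fg,\fg)=0$.
\end{proposition}

\begin{proof}
We have $\fg_\ev=\fsp(V')\oplus\fso(V)$, with both summands simple, and $\fg_\od=V\ot V'$. The element $-1\in{\rm Sp}(V')$ acts as $-1$ on $\fg_\od$, so there are no non-zero odd $2$-cochains. The module
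\[
S^2\fg_\od=(S^2V\ot S^2V')\oplus(\Lambda^2V\ot\Lambda^2V')
\]
contains each simple ideal once. Regard $x\in\fg_\od$ as a map $V'\to V$, with adjoint $x^*$. Up to non-zero scalars, $q_1(x)=x^*x$ and $[q_1(x),x]=xx^*x$. The latter is non-zero when $x$ is injective with non-degenerate image. Now apply Lemma \ref{lem:even}.
\end{proof}

For $D(2,1;\alpha)$ we have $\fg_\ev=\fsl(V_1)\oplus\fsl(V_2)\oplus\fsl(V_3)$ and $\fg_\od=V_1\ot V_2\ot V_3$, with $\dim V_i=2$. The module $S^2\fg_\od$ contains each $\fsl(V_i)$ once. Let $p_i:S^2\fg_\od\to\fsl(V_i)$ be the three projections, normalised symmetrically. The standard construction of these algebras \cite{S} states that $\sum\sigma_ip_i$ defines a Lie superalgebra if and only if $\sigma_1+\sigma_2+\sigma_3=0$. The algebra $D(2,1;\alpha)$ corresponds to $\sigma=(-1-\alpha,1,\alpha)$, where $\alpha\ne0,-1$.

\begin{proposition}\label{prop:D21}
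If $\fg=D(2,1;\alpha)$, then $H^2(\fg,\fg)$ is even and one dimensional. It is spanned by the first order term of the family $D(2,1;\alpha+t)$.
\end{proposition}

\begin{proof}
The element $-1\in{\rm SL}(V_1)$ rules out odd $2$-cochains. The $p_i$ form a basis of the even ones. By \eqref{eq:d}, the cocycle condition for $\sum\sigma_ip_i$ is the Jacobi identity for the bracket which it defines. So the cocycles form the plane $\sum\sigma_i=0$. Since $\fg_\od$ is a simple $G_0$-module, the coboundaries are the multiples of $q$. The vector $(-1,0,1)$ is not a multiple of $(-1-\alpha,1,\alpha)$, and the result follows.
\end{proof}

\subsection{The strange series}

\begin{proposition}\label{prop:strange}
If $\fg=\psq(n)$ with $n\ge3$, or $\fg=\spe(n)$ with $n\ge4$, then $H^2(\fg,\fg)=0$.
\end{proposition}

\begin{proof}
For $\psq(n)$, both $\fg_\ev$ and $\fg_\od$ are copies of $\fsl_n$, and the bracket of odd elements is $(xy+yx)_0$. The equivariant quadratic maps $\fsl_n\to\fsl_n$ are the multiples of $x\mapsto(x^2)_0$. Lemma \ref{lem:even} settles the even part. The odd cochain $c(x)=(x^2)_0$ satisfies
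\[
[c(x),x]=2\Big(x^3-\frac{\tr(x^2)}{n}\,x\Big)_0 .
\]
At $x={\rm diag}(1,-1,0,\dots,0)$ this equals $2(1-2/n)x\ne0$, so $c$ is not a cocycle.

For $\spe(n)$, we have $\fg_\ev=\fsl(V)$ and $\fg_\od=S^2V\oplus\Lambda^2V^*$. Let $\omega_i$ be the fundamental weights, with $\omega_0=0$. The modules $S^2(S^2V)$, $S^2(\Lambda^2V^*)$ and $S^2V\ot\Lambda^2V^*$ have two simple summands each, with highest weights
\[
4\omega_1,\ 2\omega_2;\qquad 2\omega_{n-2},\ \omega_{n-4};\qquad 2\omega_1+\omega_{n-2},\ \omega_1+\omega_{n-1}.
\]
For $n\ge4$ this list contains neither $2\omega_1$ nor $\omega_{n-2}$, so there are no non-zero odd $2$-cochains. It contains the highest root once, so Lemma \ref{lem:even} applies.
\end{proof}

\section{Lie superalgebras of Cartan type}\label{sect:cartan}

Let $V$ have basis $\xi_1,\dots,\xi_n$. Let $\Lambda=\bigoplus_k\Lambda^k$ be the Grassmann algebra of $V$, with maximal ideal $\fm$. We write $\xi_I$ for the ordered monomial attached to $I\subseteq\{1,\dots,n\}$, and put $\theta=\xi_1\cdots\xi_n$. The coefficient of $\theta$ in $f\in\Lambda$ is denoted by $\int f$. The Lie superalgebra $W=W(n)$ of superderivations of $\Lambda$ is graded, with $W_i\cong\Lambda^{i+1}\ot V^*$.

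\subsection{Coinduced modules}
A subalgebra $\fg\subseteq W$ is {\em transitive} if it maps onto $W/W_{\ge0}$. All the algebras of Cartan type are transitive. Put $\fp=\fg\cap W_{\ge0}$.

\begin{lemma}\label{lem:Shapiro}
Let $\fg$ be transitive. Let $M$ be a $\fg$-module which is also a free $\Lambda$-module, the two actions being related by the Leibniz rule. Then $H^k(\fg,M)\cong H^k(\fp,M/\fm M)$ for all $k$.
\end{lemma}

\begin{proof}
The projection $M\to M/\fm M$ induces a homomorphism of $\fg$-modules
\[
M\lra\Hom_{\U(\fp)}(\U(\fg),M/\fm M).
\]
Its kernel is a submodule contained in $\fm M$. Suppose that $v\in\fm^jM\setminus\fm^{j+1}M$ with $j\ge1$. Some partial derivative of the leading term of $v$ is non-zero, so by transitivity $Xv\notin\fm^jM$ for some $X\in\fg$. It follows that the kernel is zero. Both modules have dimension $2^n\dim(M/\fm M)$, so the map is an isomorphism. The statement is now Shapiro's lemma, which holds because $\U(\fg)$ is free over $\U(\fp)$.
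\end{proof}

For $S(n)$, $\widetilde S(n)$ and $H(n)$ we shall have $\fp=\fl\ltimes\fn$, where $\fl$ is semisimple and $\fn=\fg\cap W_{\ge1}$. In each application $\fn$ acts trivially on $M/\fm M$. Lemmas \ref{lem:HS} and \ref{lem:Shapiro} then give
\begin{equation}\label{eq:reduce}
H^k(\fg,M)\cong H^k\big(\Hom_\fl(\wedge^\bullet\fn,M/\fm M)\big),\qquad k\le2,
\end{equation}
where the differential is that of $\fn$ with trivial coefficients.

\begin{proposition}\label{prop:W}
We have $H^k(W,W)=0$ for all $k$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:Shapiro}, $H^k(W,W)\cong H^k(W_{\ge0},W/W_{\ge0})$. The Euler vector field lies in $W_{\ge0}$, so it acts as zero on this cohomology. But all its eigenvalues on the cochains are at most $-1$.
\end{proof}

\subsection{The series $S(n)$ and $\widetilde S(n)$}
Write $|\cdot|$ for parity, and put $\dv(\sum f_i\partial_i)=\sum(-1)^{|f_i|}\partial_if_i$. The $W$-module of volume forms is $\Vol=\Lambda\,\vol$, with
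\[
X(f\,\vol)=(-1)^{|X||f|}\dv(fX)\,\vol.
\]
The image of $\dv$ is $\bigoplus_{k<n}\Lambda^k$. So $\int$ is an invariant functional on $\Vol$, and we denote its kernel by $\Vol'$.

The algebras $S(n)$ and $\widetilde S(n)$ are the annihilators in $W$ of $\rho\,\vol$, where $\rho=1$ and $\rho=1+\theta$ respectively. More generally, let $t$ be an indeterminate of the parity of $n$, and let $F$ be $\C[[t]]$ or $\Lambda(t)$ accordingly. The annihilator of $(1+t\theta)\vol$ in $F\ot W$ is
\begin{equation}\label{eq:St}
S_t(n)=(1-t\theta)\big(F\ot S(n)\big).
\end{equation}
Multiplication by $1-t\theta$ identifies $F\ot S(n)$ with this subalgebra, and so defines a family of brackets deforming that of $S(n)$.

\begin{proposition}\label{prop:S}
For $\fg=\widetilde S(n)$ we have $H^2(\fg,\fg)=0$. For $\fg=S(n)$ with $n\ge3$, the space $H^2(\fg,\fg)$ is one dimensional and has the parity of $n$. It is spanned by the first order term of \eqref{eq:St}.
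\end{proposition}

\begin{proof}
Since $\theta W_{\ge0}=0$, both algebras have the same subalgebra $\fp$. We have $\fl=\fsl(V)$ and $\fn=S_1\oplus\dots\oplus S_{n-2}$, where $S_i$ is the kernel of $\dv:W_i\to\Lambda^i$. By Pieri's rule $S_i$ is a simple $\fl$-module, with highest weight $\eps_1+\dots+\eps_{i+1}-\eps_n$.

We claim that $\Hom_\fl(\wedge^k\fn,V^*)=0$ for $k\le2$. A central element $\zeta\in{\rm SL}(V)$ acts on $S_i$ by $\zeta^i$ and on $V^*$ by $\zeta^{-1}$. This excludes everything except maps $S_i\ot S_j\to V^*$ with $i+j=n-1$. A non-zero map of that kind would make $S_j^*$ a summand of $S_i\ot V$. The highest weight of $S_j^*$ is $2\eps_1+\eps_2+\dots+\eps_i$, and subtracting the highest weight of $S_i$ leaves
\[
\eps_1-\eps_{i+1}+\eps_n .
\]
As $1<i+1<n$, this is not congruent to any $\eps_r$ modulo $\eps_1+\dots+\eps_n$. Thus it is not a weight of $V$, and the claim is proved.

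By \eqref{eq:reduce}, $H^k(\fg,W)=0$ for $k\le2$. The $\fp$-module $\Vol/\fm\Vol$ is trivial and $\Hom_\fl(\fn,\C)=0$. So \eqref{eq:reduce} also gives $H^1(\fg,\Vol)=0$ and $H^0(\fg,\Vol)=\C\rho\,\vol$. Now consider the exact sequences of $\fg$-modules
\[
0\to\fg\to W\xrightarrow{\ \delta\ }\Vol'\to0,\qquad\quad 0\to\Vol'\to\Vol\xrightarrow{\ \int\ }\C\to0,
\]
where $\delta(X)=X(\rho\,\vol)$. Their connecting homomorphisms give
\[
H^2(\fg,\fg)\cong H^1(\fg,\Vol')\cong\C\big/\,\C\!\textstyle\int\!\rho .
\]
This is zero for $\rho=1+\theta$, and one dimensional for $\rho=1$.

Let $\fg=S(n)$, and define $\varphi\in C^1(\fg,W)$ by $\varphi(X)=-\theta X$. The first order term of \eqref{eq:St} is $\pm d\varphi$. Since $X+t\varphi(X)$ annihilates $(1+t\theta)\vol$, we have $\delta\circ\varphi=\pm d(\theta\,\vol)$. Hence, up to sign, the class of $d\varphi$ is the image of $1\in\C$ under the two connecting homomorphisms. It is therefore non-zero, and it has the parity of $\theta$.
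\end{proof}

\subsection{The series $H(n)$}
Let $n\ge5$, and declare the basis $\xi_1,\dots,\xi_n$ orthonormal. In the Clifford algebra over $\C[s]$ with relations $\xi_i\xi_j+\xi_j\xi_i=s\delta_{ij}$, divide the supercommutator by $s$, and put $t=s^2/4$. This gives a Lie superalgebra structure on $\C[t]\ot\Lambda$, with
\begin{equation}\label{eq:Ht}
\{\xi_I,\xi_J\}_t=\begin{cases}\pm\, t^{(r-1)/2}\,\xi_{I\triangle J}&\text{if $r=|I\cap J|$ is odd},\\ 0&\text{otherwise},\end{cases}
\end{equation}
where $I\triangle J$ is the symmetric difference. At $t=0$ we obtain the Poisson bracket $\{\ ,\ \}$. The constants are central, and $\theta$ does not occur on the right side of \eqref{eq:Ht}. So the bracket passes to $\big(\bigoplus_{k<n}\Lambda^k\big)/\C$. We call the resulting family $H_t(n)$.

Its fibre at $t=0$ is $\fg=H(n)$, which is embedded in $W$ by $f\mapsto\{f,-\}$. Here
\[
\fl=\Lambda^2\cong\fso(V),\qquad \fn=\Lambda^3\oplus\dots\oplus\Lambda^{n-1}.
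\]
The next lemma is proved in Appendix \ref{sect:appendix}.

\begin{lemma}\label{lem:key}
The second cohomology of the complex $\Hom_\fl(\wedge^\bullet\fn,V)$ has dimension at most one.
\end{lemma}

\begin{proposition}\label{prop:H}
If $\fg=H(n)$ with $n\ge5$, then $H^2(\fg,\fg)$ is even and one dimensional. It is spanned by the first order term of $H_t(n)$.
\end{proposition}

\begin{proof}
Since $\fg$ is perfect, $H^1(\fg,\C)=0$. The exact sequence $0\to\fg\to\Lambda/\C\to\C\to0$ therefore shows that $H^2(\fg,\fg)$ embeds in $H^2(\fg,\Lambda/\C)$.

Let $\Omega^k\cong\Lambda\ot S^kV$ be the module of differential $k$-forms, and let $Z^k$ be the submodule of closed forms. The Poincar\'e lemma gives exact sequences
\[
0\to\Lambda/\C\to\Omega^1\to Z^2\to0,\qquad\quad 0\to Z^2\to\Omega^2\to Z^3\to0.
\]
There is no $\fl$-invariant in $S^3V$, so $H^0(\fg,\Omega^3)=0$ by \eqref{eq:reduce}. The simple summands of $S^2V$ have highest weights $0$ and $2\eps_1$, and neither occurs in $\Lambda^k$ for $0<k<n$. Hence $H^1(\fg,\Omega^2)=0$, again by \eqref{eq:reduce}. The second sequence now gives $H^1(\fg,Z^2)=0$. By the first, $H^2(\fg,\Lambda/\C)$ embeds in $H^2(\fg,\Omega^1)$. It follows from \eqref{eq:reduce} and Lemma \ref{lem:key} that $\dim H^2(\fg,\fg)\le1$.

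Let $c$ be the coefficient of $t$ in the bracket of $H_t(n)$. It is an even cocycle, invariant under the full orthogonal group ${\rm O}(V)$. It is non-zero, because $c(\xi_1\xi_2\xi_3,\xi_1\xi_2\xi_3\xi_4)=\pm\xi_4$. It has degree $-4$ for the grading of $\fg$, in which $\Lambda^k$ has degree $k-2$. If $c=d\varphi$, then by complete reducibility we may take $\varphi$ to be ${\rm O}(V)$-invariant and of degree $-4$. The $\Lambda^k$ are pairwise non-isomorphic simple ${\rm O}(V)$-modules, so $\varphi=0$, which is impossible. Thus the class of $c$ is non-zero.
\end{proof}

\section{The classification}\label{sect:main}

We now assemble the results.

\begin{theorem}\label{thm:main}
A finite dimensional simple complex Lie superalgebra $\fg$ has $H^2(\fg,\fg)=0$, and is rigid, unless it is isomorphic to one in the table below. For those, the table gives the even and odd dimensions of $H^2(\fg,\fg)$, a miniversal deformation, and its base.
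\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|c|c|c}
\fg&\dim H^2(\fg,\fg)&\text{deformation}&\text{base}\\ \hline
\psl(3|3)&(0|2)&\eqref{eq:family}&\Lambda(\tau_+,\tau_-)/(\tau_+\tau_-)\\
S(n),\ n\ge3\text{ odd}&(0|1)&S_\tau(n)&\Lambda(\tau)\\
S(n),\ n\ge4\text{ even}&(1|0)&S_t(n)&\C[[t]]\\
H(n),\ n\ge5&(1|0)&H_t(n)&\C[[t]]\\
D(2,1;\alpha)&(1|0)&D(2,1;\alpha+t)&\C[[t]]
\end{array}
\]
\end{theorem}

\begin{proof}
Every algebra in Kac's list is covered by Lemma \ref{lem:Casimir}, or by one of Propositions \ref{prop:psl}, \ref{prop:osp}, \ref{prop:D21}, \ref{prop:strange}, \ref{prop:W}, \ref{prop:S} and \ref{prop:H}. These determine $H^2(\fg,\fg)$, and show that the first order terms of the listed families represent a basis of it. The families in the last four rows satisfy the Jacobi identity, so Lemma \ref{lem:versal} applies to them with $f=0$. By Lemmas \ref{lem:Jacobi} and \ref{lem:obstruction}, it applies to the first row with $f=\tau_+\tau_-$.
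\end{proof}

\begin{corollary}
A finite dimensional simple complex Lie superalgebra has a non-trivial deformation with an odd parameter if and only if it is isomorphic to $\psl(3|3)$ or to $S(n)$ with $n\ge3$ odd. It is obstructed if and only if it is isomorphic to $\psl(3|3)$.
\end{corollary}

\section{Comments and outlook}

\subsection{Relationship to the examples of 1976}
The smallest of the examples which led to the conjecture is contained in the counterexample. Realise $S(3)\cong\spe(3)$ as the subalgebra of $\psl(3|3)$ spanned by the even elements $P\oplus(-P^T)$ and by the odd elements $(B,C)$ with $B$ symmetric and $C$ skew symmetric. The adjugate of a skew symmetric $3\times3$ matrix is symmetric. So this subalgebra is closed under $\mu+\tau c_-$.

The restriction of $c_-$ is a non-zero odd relative cocycle of $\spe(3)$. It is not a coboundary, because the adjoint module of $\fsl_3$ does not occur in $\spe(3)_\od$. By Proposition \ref{prop:S}, the deformed subalgebra is $S_\tau(3)$, up to equivalence and rescaling of $\tau$.

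\subsection{Outlook}
Proposition \ref{prop:properties}(2) shows that the new deformations do not lift to the matrix algebra $\fsl(3|3)$. It would be useful to realise them as the symmetries of some other structure. A related problem, which we have not addressed, is to decide which simple $\psl(3|3)$-modules deform along with the algebra. The adjoint module does. By Proposition \ref{prop:properties}(1), the Casimir tensor also remains invariant, so it is available for studying the tensor powers of that module.

\appendix
\section{Invariant cocycles for $H(n)$}\label{sect:appendix}

Here we prove Lemma \ref{lem:key}. Thus $n\ge5$, $\fl=\fso(V)$ and $\fn=\Lambda^3\oplus\dots\oplus\Lambda^{n-1}$. By \eqref{eq:Ht}, the Poisson bracket $\{\xi_I,\xi_J\}$ equals $\pm\xi_{I\triangle J}$ if $|I\cap J|=1$, and is zero otherwise.

\subsection{The invariant cochains}
Give $\Lambda$ the bilinear form for which the $\xi_I$ are orthonormal. We view a map $\Lambda^i\ot\Lambda^j\to V$ as a trilinear form in $f\in\Lambda^i$, $g\in\Lambda^j$ and $v\in V$.

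The first fundamental theorem of invariant theory \cite{Br, W} states that the ${\rm O}(V)$-invariant multilinear forms on $V$ are spanned by complete contractions, that is, by Brauer diagrams. A contraction joining two indices of the same exterior power is zero. So the space of ${\rm O}(V)$-invariant forms in $(f,g,v)$ is zero unless $|i-j|=1$, and then it has dimension at most one.

An $\fl$-invariant form is the sum of an ${\rm O}(V)$-invariant form and a form transforming by the determinant. Since $\Lambda^j\ot\det\cong\Lambda^{n-j}$, forms of the second kind exist only if $|i+j-n|=1$, and are then unique up to a scalar. Consequently every $\fl$-invariant $2$-cochain is built from the following components.
\begin{enumerate}
\item[(I)] The form $(vf,g)$, where $j=i+1$.
\item[(II)] The form $\int vfg$, where $i+j=n-1$.
\item[(III)] The form $\int v\{f,g\}$, where $i+j=n+1$.
\end{enumerate}
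Each of these is non-zero, as one sees on monomials. The values on $\Lambda^j\ot\Lambda^i$ are determined by super skew symmetry.

\subsection{Proof of Lemma \ref{lem:key}}
The differential commutes with ${\rm O}(V)$ and preserves the grading. So we may treat separately the cocycles of type (I) with a fixed $i$, the cocycles of type (II), and those of type (III).

For $4\le i\le n-2$, put
\[
I=\{1,2,3\},\qquad J=\{1,4,\dots,i+1\},\qquad K=\{2,3,\dots,i+1\}.
\]
Then $\xi_I,\xi_J\in\fn$, and $\{\xi_I,\xi_J\}=\pm\xi_K\in\Lambda^i$. For any $\xi_L\in\fn$, a cocycle $c$ satisfies
\begin{equation}\label{eq:test}
c(\xi_K,\xi_L)=\pm\, c(\{\xi_I,\xi_L\},\xi_J)\pm c(\{\xi_J,\xi_L\},\xi_I).
\end{equation}

\smallskip\noindent{\bf Type (I).}
Here $3\le i\le n-2$. If $i\ge4$, take $L=\{1,\dots,i+1\}$. It contains both $I$ and $J$, so the right side of \eqref{eq:test} vanishes. But $(\xi_1\xi_K,\xi_L)=1$. Hence $c=0$. Only $i=3$ remains, and it contributes at most one dimension.

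\smallskip\noindent{\bf Type (II).}
Consider the component with $i\ge j\ge3$. If $i\ge4$, take $L=\{i+2,\dots,n\}$, which has $j$ elements. It is disjoint from $I$ and $J$, so the right side of \eqref{eq:test} vanishes. Since $\int\xi_1\xi_K\xi_L=1$, the component is zero. If $i=j=3$, then $f$ and $g$ are odd, so a cochain is symmetric in them. But $\int vfg$ is skew symmetric in $f$ and $g$, and this component is zero too.

\smallskip\noindent{\bf Type (III).}
Consider the invariant $1$-cochain $f\mapsto\int vf$, which is supported on $\Lambda^{n-1}$. Its coboundary is of type (III), and its component on $\Lambda^3\ot\Lambda^{n-2}$ is non-zero. After subtracting a multiple of this coboundary, we may assume that $c$ vanishes whenever an argument lies in $\Lambda^3$.

Now let $i,j\ge4$, and take $L=\{1,2,i+2,\dots,n\}$, which has $j$ elements. The first term on the right side of \eqref{eq:test} vanishes because $|I\cap L|=2$. The second vanishes because $\xi_I\in\Lambda^3$. On the other hand $K\cap L=\{2\}$ and $K\cup L=\{1,\dots,n\}$, so that $\int\xi_2\{\xi_K,\xi_L\}=\pm1$. Hence this component of $c$ is zero. Every cocycle of type (III) is therefore a coboundary.

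\smallskip
The three cases together prove the lemma. \qed

\end{document}
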